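\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\homo}{\mathrm{hom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}

\title{Intermediate Jacobian projectors\\ from a single correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $X$ be a smooth projective variety over an algebraically closed
  subfield of $\C$. Under a non degeneracy assumption on the homology
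  of $X$, Vial constructed a self-dual family of orthogonal Chow
  idempotents which compute the cycle class maps and the Abel--Jacobi
  maps on algebraically trivial cycles, and which satisfy a motivic
  hard Lefschetz theorem. We give a short proof of this result. The
  idempotents are obtained all at once, as the eigenprojectors of one
  antisymmetric correspondence, so that no orthogonalization process
  is needed. We also deduce Vial's description of the varieties whose
  Chow groups are representable.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed subfield of $\C$, and $X$
is a connected smooth projective $k$-variety of dimension $d$. Chow
groups have rational coefficients and $H_j(X)$ stands for
$H_j(X(\C),\Q)$. Curves are smooth and projective, but may be
disconnected. Motives are covariant Chow motives, $\LL$ is the
Lefschetz motive and $M(n)=M\otimes\LL^{\otimes n}$. We denote by
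$L\in CH_{d-1}(X\times X)$ the correspondence which intersects with a
hyperplane section.
\medskip

Murre \cite{Murre} attached to $X$ two idempotents in
$CH_d(X\times X)$ which cut out its Albanese and Picard varieties, and
Scholl \cite{Scholl} related the two resulting motives by a Lefschetz
isomorphism. Vial \cite{Vial} extended these results to the algebraic
parts of the other intermediate Jacobians. Our purpose is to give a
simpler proof of his theorem and of its main application.

Let $N_{2i}\subseteq H_{2i}(X)$ be the span of the classes of
algebraic cycles. Let $N_{2i+1}\subseteq H_{2i+1}(X)$ be the span of
the subspaces $\Gamma_*H_1(C)$, for $C$ a curve and
$\Gamma\in CH_{i+1}(C\times X)$. Thus $N_j$ is the space written
$N^{\lfloor j/2\rfloor}H_j(X)$ in \cite{Vial}. Let $J_i^a(X)$ be the
abelian variety over $k$ formed by the Abel--Jacobi invariants of
algebraically trivial integral $i$-cycles; it is recalled in
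\S\ref{setup}. The assumption in degree $j$ is the following:
\begin{center}
  $(*_j)$ \quad the intersection pairing
  $N_j\times N_{2d-j}\to\Q$ is non degenerate.
\end{center}
The main result has three parts, numbered as in the arXiv version of
\cite{Vial}.

\begin{theorem}[Vial]\label{even}
  Under $(*_{2i})$, the ring $CH_d(X\times X)$ contains idempotents
  $\Pi_{2i}$ and $\Pi_{2d-2i}$ with the following properties.
  \begin{itemize}
  \item ${}^t\Pi_{2i}=\Pi_{2d-2i}$.
  \item $(\Pi_{2i})_*H_*(X)=N_{2i}$.
  \item The kernel of $\Pi_{2i}$ on $CH_i(X)$ is $CH_i(X)_\homo$.
  \item $(X,\Pi_{2i},0)\simeq(\LL^{\otimes i})^{\oplus\dim N_{2i}}$.
  \item If $2i\geq d$, then $\Pi_{2d-2i}\circ L^{2i-d}\circ\Pi_{2i}$
    is an isomorphism from $(X,\Pi_{2i},0)$ to $(X,\Pi_{2d-2i},2i-d)$.
  \end{itemize}
\end{theorem}

\begin{theorem}[Vial]\label{odd}
  Under $(*_{2i+1})$, the ring $CH_d(X\times X)$ contains idempotents
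  $\Pi_{2i+1}$ and $\Pi_{2d-2i-1}$ with the following properties.
  \begin{itemize}
  \item ${}^t\Pi_{2i+1}=\Pi_{2d-2i-1}$.
  \item $(\Pi_{2i+1})_*H_*(X)=N_{2i+1}$.
  \item The kernel of $\Pi_{2i+1}$ on $CH_i(X)_\alg$ is the kernel of
    the Abel--Jacobi map $AJ_i:CH_i(X)_\alg\to J_i^a(X)(k)\otimes\Q$.
  \item $(X,\Pi_{2i+1},0)\simeq\h_1(J_i^a(X))(i)$.
  \item If $2i+1\geq d$, then
    $\Pi_{2d-2i-1}\circ L^{2i+1-d}\circ\Pi_{2i+1}$ is an isomorphism
    from $(X,\Pi_{2i+1},0)$ to $(X,\Pi_{2d-2i-1},2i+1-d)$.
  \end{itemize}
\end{theorem}

\begin{theorem}[Vial, for $S=\{0,\ldots,2d\}$]\label{orth}
  Let $S$ be a finite set of integers, stable under $j\mapsto 2d-j$,
  such that $(*_j)$ holds for every $j\in S$. Then there is a family
  $(\Pi_j)_{j\in S}$ of pairwise orthogonal idempotents which has all
  the properties of theorems \ref{even} and \ref{odd}.
\end{theorem}

The first two theorems are the case $S=\{j,2d-j\}$ of the third, so
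there is only one statement to prove.

In \cite{Vial}, each pair of idempotents is built separately from $L$,
together with an explicit inverse of the Lefschetz morphism. A
non-commutative Gram--Schmidt process is then applied repeatedly, and
duality and the Lefschetz isomorphisms are carried through each pass.
Earlier, Saito \cite{Saito} had constructed self-dual Chow--K\"unneth
decompositions when $N_j=H_j(X)$ for all $j\neq d$. He argues by
induction on the degree, and corrects each new projector first against
the previous ones and then, following Scholl, against its own
transpose.

We treat all degrees together. The formula
$P=f\circ({}^tf\circ f)^{-1}\circ{}^tf$ for an orthogonal projection
splits off $\h(X)$ a motive with homology $\bigoplus_{j\in S}N_j$.
This motive has an endomorphism $w$ which acts on $N_j$ as $j-d$, and
we take for $\Pi_j$ the eigenprojectors of
\[
  \theta=\tfrac12\,(w-{}^tw).
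\]
They are orthogonal because they are eigenprojectors, and self-dual
because ${}^t\theta=-\theta$. The point is that antisymmetry is a
linear condition, which can be reached by averaging. The construction
does not involve $L$, and the same idempotents satisfy the Lefschetz
property for every polarization.

The geometric input is lemma \ref{tri}, proved in the first section.
The dimension count behind it is the one which gives one-sided
orthogonality relations in \cite{Saito} and \cite{Vial}. Obtaining
projectors from the eigenvalues of a correspondence is also a classical
idea, used for Frobenius by Katz and Messing \cite{KM} and for
multiplication on an abelian scheme by Deninger and Murre \cite{DM}.
What we add is the use of $P$ and $\theta$ in place of all successive
corrections. This is done in the second section.
\medskip

The third section contains the application. The group
$CH_i(X_\C)_\alg$ is called \emph{representable} if it equals
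$\gamma_*CH_0(T)_\alg$ for some complex curve $T$ and some
$\gamma\in CH_{i+1}(T\times X_\C)$.

\begin{theorem}[Vial]\label{rep}
  Put $b_j=\dim H_j(X)$. The four conditions below are equivalent.
  \begin{enumerate}
  \item $\h(X)\simeq
    \bigoplus_{i=0}^{d}(\LL^{\otimes i})^{\oplus b_{2i}}\ \oplus\
    \bigoplus_{i=0}^{d-1}\h_1(J_i^a(X))(i)$.
  \item The motive $\h(X)$ is finite dimensional in the sense of
    Kimura, and all the cycle class maps $cl_i:CH_i(X)\to H_{2i}(X)$
    and Deligne cycle class maps
    $cl_i^{\mathcal D}:CH_i(X_\C)\to H^{\mathcal D}_{2i}(X,\Q(i))$ are
    surjective.
  \item All the maps $cl_i^{\mathcal D}$ are injective.
  \item All the groups $CH_i(X_\C)_\alg$ are representable.
  \end{enumerate}
\end{theorem}

The main implication is $4\Rightarrow1$; for threefolds it is due to
Gorchinskiy and Guletskii \cite{GG}. The proof in \cite{Vial} passes
through the injectivity of the Abel--Jacobi maps, the surjectivity
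theorem of Esnault and Levine \cite{EL}, and a vanishing criterion for
motives. Vial proved more general statements in \cite{VialCR}, by
means of numerical and birational motives, and in
\cite[\S3]{VialAb}. We need only one induction, for which we claim no
novelty. It is the argument of Bloch and Srinivas \cite{BS}, iterated
as in \cite{Paranjape,Laterveer}, and arranged as an induction on the
dimension of a test variety as in \cite{Diaz,Huybrechts}. No result of
the papers mentioned in this paragraph is assumed below.

\section{A triangularity property}

\paragraph{Motives.}
We refer to \cite{Scholl} for the formalism, which we use covariantly:
\[
  \Hom\big((Y,p,n),(Z,q,m)\big)
  =q\circ CH_{\dim Y+n-m}(Y\times Z)\circ p .
\]
The motive $M=(Y,p,n)$ has Chow groups $CH_i(M)=p_*CH_{i-n}(Y)$ and
homology groups $H_j(M)=p_*H_{j-2n}(Y)$. Its dual is
$M^\vee=(Y,{}^tp,-\dim Y-n)$, and duality acts on morphisms by
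transposition. Poincar\'e duality identifies $H_j(M^\vee)$ with
$H_{-j}(M)^\vee$, naturally in $M$.

If $J_i(X)$ is Griffiths' intermediate Jacobian of $X_\C$, then
$J_i(X)\otimes\Q=H_{2i+1}(X)\otimes\R/\Q$ as groups. The cycle class
and Abel--Jacobi maps commute with correspondences, so they extend to
maps
\[
  cl_i:CH_i(M)\to H_{2i}(M),\qquad
  AJ_i:CH_i(M)_\homo\to H_{2i+1}(M)\otimes\R/\Q
\]
which are natural in $M$.

\paragraph{Elementary motives.}
We use the classical description of the motives of curves
\cite[\S3]{Scholl}. If $C$ is a curve with $c$ components, then
\[
  \h(C)=\mathbf 1^{\oplus c}\oplus\h_1(C)\oplus\LL^{\oplus c},
  \qquad \h_1(C)^\vee\simeq\h_1(C)(-1).
\]
By Weil's theorem on correspondences between curves, the assignment
$\Jac(C)\mapsto\h_1(C)$ extends to an equivalence $J\mapsto\h_1(J)$
from abelian varieties up to isogeny to the full subcategory of direct
summands of the motives $\h_1(C)$ \cite[Cor.~3.4]{Scholl}. One has
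$H_*(\h_1(J))=H_1(J)$, naturally in $J$.

Call a motive \emph{elementary of weight $2i$} if it is isomorphic to
a finite sum of copies of $\LL^{\otimes i}$, and \emph{elementary of
weight $2i+1$} if it is isomorphic to some $\h_1(J)(i)$. The
elementary motives of weight $j$ are closed under finite sums and have
homology only in degree $j$. If $M$ is one of them, then $M(n)$ and
$M^\vee$ are elementary, of weights $j+2n$ and $-j$. The theorems of
Abel and Jacobi for curves pass to twists, sums and summands, and give:
\begin{quote}
  (AJ) \ For a finite sum of elementary motives, $cl_i$ is surjective
  and $AJ_i$ is injective. If the base field is $\C$, then $AJ_i$ is
  bijective.
\end{quote}

\begin{lemma}\label{tri}
  Let $A=\bigoplus_{j\in S}A_j$ and $B=\bigoplus_{j\in S}B_j$ be finite
  sums, where $A_j$ and $B_j$ are elementary of weight $j$.
  \begin{enumerate}
  \item[(i)] A morphism $u:A\to B$ which is bijective on homology is
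    an isomorphism.
  \item[(ii)] If $u\in\End(A)$ acts on each $H_j(A)$ as a scalar
    $\lambda_j\in\Q$, then $\prod_{j\in S}(u-\lambda_j)=0$. In
    particular, if $u$ is zero on homology, then $u$ is nilpotent.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first show that any morphism $v:A_a\to B_b$ with $a>b$ is zero.
  The motives $A_a$ and $B_b$ are summands of $\h(Y)(n)$ and
  $\h(Z)(m)$, where each of $Y$ and $Z$ is a finite set or a curve,
  $a=2n+\dim Y$ and $b=2m+\dim Z$. So $v$ is a cycle class on
  $Y\times Z$ of codimension
  \[
    \dim Z+m-n=\tfrac12\,(\dim Y+\dim Z+b-a)<1 .
  \]
  It is therefore a linear combination of connected components of
  $Y\times Z$, and is determined by its action on homology. This
  action is zero because $a\neq b$.

  Hence any $u:A\to B$ is a triangular matrix. Its diagonal entry
  $u_j:A_j\to B_j$ is either a matrix of rational numbers or a
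  homomorphism of abelian varieties up to isogeny. In both cases $u_j$
  is zero, respectively invertible, as soon as $H_j(u)$ is. This
  proves (i). In (ii) we get $u_j=\lambda_j$, so that $u-\lambda_j$
  maps $\bigoplus_{l\geq j}A_l$ into $\bigoplus_{l>j}A_l$. The product
  of these endomorphisms is thus zero.
\end{proof}

\section{The projectors $\Pi_j$}

\subsection{Setup}\label{setup}

For every $j$ we choose an elementary motive $A_j$ of weight $j$ and a
morphism
\[
  f_j:A_j\to\h(X)\qquad\text{which induces an isomorphism}\qquad
  H_j(A_j)\xrightarrow{\ \sim\ }N_j .
\]
For $j=2i$, take $A_j=(\LL^{\otimes i})^{\oplus\dim N_{2i}}$ and let
$f_j$ be given by cycles whose classes form a basis of $N_{2i}$.

For $j=2i+1$, a finite disjoint union provides a curve $C_i$ and
$\Gamma_i\in CH_{i+1}(C_i\times X)$ with
$(\Gamma_i)_*H_1(C_i)=N_{2i+1}$. Then $\Gamma_i$ induces a surjection
$\Jac(C_i)\to J_i^a(X)$, which on $H_1$ is the map
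$(\Gamma_i)_*:H_1(C_i)\to N_{2i+1}$. By Poincar\'e reducibility, this
surjection has a section $\sigma$ up to isogeny. Let $f_j$ be the
composite
\[
  A_j:=\h_1(J_i^a(X))(i)\xrightarrow{\ \sigma\ }\h_1(C_i)(i)
  \xrightarrow{\ \Gamma_i\ }\h(X).
\]

For completeness, we recall why $J_i^a(X)$ has this standard
description. First, the spaces $N_j$ are the same for $X$ and for
$X_\C$. Indeed, a cycle on $X_\C$, or a complex curve with a
correspondence to $X_\C$, is a fibre of a family over a smooth
connected $k$-variety $U$. The subspace of $H_j(X)$ defined by a fibre
is constant on $U(\C)$, and $U$ has a $k$-point. Next, algebraically
trivial cycles are parametrized by curves. By functoriality, their
Abel--Jacobi invariants therefore fill the subtorus of $J_i(X)$ whose
first rational homology group is $N_{2i+1}$, that is, the image of
$\Jac(C_i)_\C$. The kernel of $\Jac(C_i)_\C\to J_i(X)$ is an algebraic
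subgroup whose torsion points are dense, so it is defined over $k$. The
quotient of $\Jac(C_i)$ by this kernel is $J_i^a(X)$. In particular,
\begin{equation}\label{image}
  AJ_i\big(CH_i(X_\C)_\alg\big)
  =AJ_i\big((\Gamma_i)_*CH_0(C_{i,\C})_\alg\big)
  =N_{2i+1}\otimes\R/\Q .
\end{equation}

\subsection{The construction}\label{construction}

Let $S$ be as in theorem \ref{orth}. Put $A=\bigoplus_{j\in S}A_j$ and
$f=(f_j):A\to\h(X)$.

\paragraph{The idempotent $P$.}
Since $\h(X)^\vee(d)=\h(X)$, we may form
\[
  g:={}^tf\circ f:\ A\to A^\vee(d),\qquad {}^tg=g .
\]
The target is the sum of the elementary motives $A_{2d-j}^\vee(d)$, of
weights $j\in S$. On $H_j$, the morphism $g$ is the map
$N_j\to N_{2d-j}^\vee$ given by the intersection pairing, which is
bijective by $(*_j)$. So $g$ is an isomorphism by lemma \ref{tri}(i).
Put
\[
  r:=g^{-1}\circ{}^tf,\qquad
  P:=f\circ r=f\circ g^{-1}\circ{}^tf\ \in CH_d(X\times X).
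\]
Then $r\circ f=\id_A$ and ${}^tP=P$. Thus $P$ is an idempotent, $f$
identifies $A$ with $(X,P,0)$, and $x\mapsto f\circ x\circ r$
identifies $\End(A)$ with the ring
\[
  E:=P\circ CH_d(X\times X)\circ P .
\]
This ring has unit $P$ and is stable under transposition.

\paragraph{The correspondence $\theta$.}
Let $e_j\in E$ be the projector of $A$ onto its summand $A_j$, and put
\[
  w:=\sum_{j\in S}(j-d)\,e_j,\qquad
  \theta:=\tfrac12\,(w-{}^tw)\in E .
\]
On each $H_j(X)$, the correspondence $w$ acts as $(j-d)P$. The action
of ${}^tw$ on $H_j(X)$ is adjoint to the action of $w$ on
$H_{2d-j}(X)$, so it is $(d-j)\,{}^tP=(d-j)P$. Therefore $\theta$ acts
on $H_j(A)$ as the scalar $j-d$. Lemma \ref{tri}(ii) now gives an
identity modulo rational equivalence:
\begin{equation}\label{minpol}
  \prod_{j\in S}\big(\theta-(j-d)P\big)=0 .
\end{equation}

\paragraph{The eigenprojectors.}
The roots $j-d$ in \eqref{minpol} are distinct. By Lagrange
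interpolation, the elements
\begin{equation}\label{formula}
  \Pi_j:=\prod_{l\in S,\ l\neq j}\frac{\theta-(l-d)P}{j-l}\ \in E,
  \qquad j\in S,
\end{equation}
are pairwise orthogonal idempotents with sum $P$. (An empty product is
the unit $P$.)

\subsection{Proof of theorems \ref{even}, \ref{odd} and \ref{orth}}

It remains to check the five listed properties for the idempotents
\eqref{formula}.

\paragraph{Duality.}
We have ${}^t\theta=-\theta$ and ${}^tP=P$. Transposing
\eqref{formula} and replacing $l$ by $2d-l$ gives
${}^t\Pi_j=\Pi_{2d-j}$.

\paragraph{Homology.}
Since $\theta$ acts on $H_l(A)$ as $l-d$, the idempotent $\Pi_j$ acts
as the identity on $H_j(A)$ and as zero on $H_l(A)$ for $l\neq j$. So
$\Pi_j$ and $e_j$ have the same action on homology, and
$(\Pi_j)_*H_*(X)=N_j$.

\paragraph{The motive $(X,\Pi_j,0)$.}
The element $v=\sum_{j\in S}\Pi_j\circ e_j$ acts as the identity on
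$H_*(A)$, so it is invertible in $E$ by lemma \ref{tri}(i). Moreover
$v\circ e_j=\Pi_j\circ e_j=\Pi_j\circ v$. Thus $\Pi_j$ is conjugate to
$e_j$, and
\[
  M_j:=(X,\Pi_j,0)\simeq A_j .
\]

\paragraph{Chow groups.}
Let $j=2i$ and $z\in CH_i(X)$. As $\Pi_j$ is the identity on $N_j$, we
have $cl_i((\Pi_j)_*z)=cl_i(z)$. The map $cl_i$ is injective on
$CH_i(M_j)$, because $M_j$ is a sum of copies of $\LL^{\otimes i}$.
Hence $(\Pi_j)_*z=0$ if and only if $cl_i(z)=0$.

Let $j=2i+1$ and $z\in CH_i(X)_\alg$. As $\Pi_j$ is the identity on
$N_j$, \eqref{image} gives $AJ_i((\Pi_j)_*z)=AJ_i(z)$. The map $AJ_i$
is injective on $CH_i(M_j)=CH_i(M_j)_\homo$ by (AJ). Hence
$(\Pi_j)_*z=0$ if and only if $AJ_i(z)=0$.

\paragraph{The Lefschetz isomorphism.}
Let $j\in S$ with $j\geq d$. Being a correspondence, $L^{j-d}$ maps
$N_j$ into $N_{2d-j}$. This map is injective by the hard Lefschetz
theorem, and the two spaces have the same dimension by $(*_j)$. So
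\[
  \Pi_{2d-j}\circ L^{j-d}\circ\Pi_j:\ M_j\to M_{2d-j}(j-d)
\]
is bijective on homology. Both motives are elementary of weight $j$,
and lemma \ref{tri}(i) shows that it is an isomorphism. \qed

\begin{remark}
  Suppose that $N_j=H_j(X)$ for all $j>d$. By hard Lefschetz the same
  holds for $j<d$, and we may take $S=\{0,\ldots,2d\}\setminus\{d\}$.
  Adding the idempotent $\Delta_X-P$ gives a self-dual Chow--K\"unneth
  decomposition with Lefschetz isomorphisms. This recovers the theorem
  behind the Chow--K\"unneth decompositions of \cite[\S4]{Vial}.
\end{remark}

\section{Varieties with representable Chow groups}

We now prove theorem \ref{rep}. There is an exact sequence
\[
  0\to H_{2i+1}(X)\otimes\R/\Q\to H^{\mathcal D}_{2i}(X,\Q(i))
  \to H_{2i}(X),
\]
and $cl_i^{\mathcal D}$ lifts $cl_i$ and restricts to $AJ_i$ on
$CH_i(X_\C)_\homo$ \cite[Prop.~1]{ZZ}. So $cl_i^{\mathcal D}$ is
injective if and only if this map $AJ_i$ is. When $cl_i$ is
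surjective, $cl_i^{\mathcal D}$ is surjective if and only if $AJ_i$
is.

If $N_j=H_j(X)$ for all $j$, then every $(*_j)$ holds by Poincar\'e
duality, and \S\ref{construction} applies with $S=\{0,\ldots,2d\}$.
The motive $(X,P,0)\simeq A$ is then the right-hand side of
condition~1, and the idempotent $\Delta_X-P$ is zero on homology. A
nilpotent idempotent is zero. Condition~1 therefore follows from
\begin{quote}
  $(\dagger)$ \ $N_j=H_j(X)$ for all $j$, and every endomorphism of
  $\h(X)$ which is zero on homology is nilpotent.
\end{quote}

\subsection{From the motive to the cycle maps: proof of
  $1\Rightarrow2$ and $1\Rightarrow3\Rightarrow4$}

Assume condition 1. By (AJ), every $cl_i$ is surjective for $X$ and
every $AJ_i$ is bijective for $X_\C$. So every $cl_i^{\mathcal D}$ is
bijective. Motives of curves are finite dimensional, and so are their
twists, sums and summands \cite{Kimura}. This gives conditions 2 and 3.

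Assume condition 3. Then $AJ_i$ is injective, and \eqref{image} gives
$CH_i(X_\C)_\alg=(\Gamma_i)_*CH_0(C_{i,\C})_\alg$, which is
condition~4. (If a connected curve is wanted, use a smooth linear
section of dimension one of the product of the components of $C_i$;
its Jacobian maps onto $\Jac(C_i)$.) \qed

\subsection{From surjectivity to the motive: proof of
  $2\Rightarrow1$}

Assume condition 2. Then $N_{2i}=H_{2i}(X)$, and $AJ_i$ is surjective
for $X_\C$. By \eqref{image}, the group
$(H_{2i+1}(X)/N_{2i+1})\otimes\R/\Q$ is a quotient of
$CH_i(X_\C)_\homo/CH_i(X_\C)_\alg$. The latter is countable, because
the Chow varieties of $X_\C$ have countably many components. Hence
$N_{2i+1}=H_{2i+1}(X)$. Finally, a homologically trivial endomorphism
of a finite dimensional motive is nilpotent \cite[Prop.~7.5]{Kimura}.
So $(\dagger)$ holds. \qed

\subsection{From representability to the motive: proof of
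  $4\Rightarrow1$}

We start with the usual specialization argument.

\begin{lemma}\label{descent}
  Let $u:M\to M'$ be a morphism of motives over a subfield $K$ of
  $\C$, and let $x\in CH_n(M')$. If $x_\C$ lies in $u_*CH_n(M_\C)$,
  then $x$ lies in $u_*CH_n(M)$. In particular, taking $M=0$, base
  change to $\C$ is injective on Chow groups.
\end{lemma}

\begin{proof}
  A relation $x_\C=u_*y$ spreads out over a smooth $K$-variety.
  Restricting to a closed point gives a relation $x_{K'}=u_*y'$ over a
  finite extension $K'$ of $K$. Push it forward to $K$ and divide by
  $[K':K]$.
\end{proof}

\begin{proposition}\label{summand}
  Under condition 4, $\h(X_\C)$ is a direct summand of a finite sum of
  elementary motives.
\end{proposition}

\begin{proof}
  For $0\leq n\leq d$, choose a complex curve $T_n$ and a
  correspondence $\gamma_n$ with
  $CH_n(X_\C)_\alg=(\gamma_n)_*CH_0(T_n)_\alg$. These data have models
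  $X_0$, $T_n$, $\gamma_n$ over a countable algebraically closed field
  $F\subset\C$, over which we now work. The morphisms which factor
  through a finite sum of elementary motives form an ideal
  $\mathcal I$ of the category of motives. We show that $\mathcal I$
  contains every
  \[
    z\in\Hom\big(\h(Y)(n),\h(X_0)\big)=CH_{\dim Y+n}(Y\times X_0),
  \]
  for $Y$ connected, smooth and projective and $n\geq0$. The
  proposition is the case $z=\Delta_{X_0}$, extended to $\C$. We argue
  by induction on $\dim Y$. We may assume $n\leq d$, since otherwise
  $z=0$.

  Choose a point $y\in Y(F)$ and an $F$-embedding of $K=F(Y)$ in $\C$.
  The embedding defines a point $\eta\in Y(\C)$. The generic fibre of
  $z-Y\times z_*[y]$ is a class in $CH_n(X_{0,K})$. Over $\C$ it
  becomes $(z_\C)_*([\eta]-[y])$, which is algebraically trivial and so
  lies in the image of $\gamma_n$. By lemma \ref{descent}, this generic
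  fibre is the image under $\gamma_n$ of a zero-cycle on $T_{n,K}$. Let
  $\alpha\in CH_{\dim Y}(Y\times T_n)$ be the closure of that
  zero-cycle.

  The class $z-Y\times z_*[y]-\gamma_n\circ\alpha$ has zero generic
  fibre. By localization, it is supported on $D\times X_0$ for some
  closed subset $D\subsetneq Y$, which is empty if $\dim Y=0$. Let
  $\nu_s:D_s\to Y$ be projective desingularizations of the irreducible
  components of $D$. Proper surjective maps induce surjections on
  rational Chow groups, so
  \[
    z=Y\times z_*[y]\ +\ \gamma_n\circ\alpha\ +\
    \sum_s z_s\circ{}^t\Gamma_{\nu_s}
  \]
  for some $z_s\in CH_{\dim Y+n}(D_s\times X_0)$. Here $\Gamma_{\nu_s}$
  is the graph of $\nu_s$, so that
  $z_s\circ{}^t\Gamma_{\nu_s}=(\nu_s\times\id)_*z_s$. The first term
  factors through $\LL^{\otimes n}$ and the second through
  $\h(T_n)(n)$. Each $z_s$ lies in $\mathcal I$ by induction, since
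  $\dim D_s<\dim Y$. Hence $z\in\mathcal I$.
\end{proof}

\noindent\textit{Proof of $4\Rightarrow1$.}
By proposition \ref{summand}, $\h(X_\C)$ is a summand of a finite sum
$B$ of elementary motives. The map $H_j(B)\to H_j(X)$ is surjective.
Its image lies in the space $N_j$ of $X_\C$, which is that of $X$ by
\S\ref{setup}. So $N_j=H_j(X)$.

Let $u\in\End(\h(X))$ be zero on homology. The extension of $u_\C$ by
zero to $B$ is nilpotent by lemma \ref{tri}(ii). Hence $u$ is
nilpotent by lemma \ref{descent}. This proves $(\dagger)$, and
completes the proof of theorem \ref{rep}. \qed

\end{document}
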